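\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\cC}{\mathscr{C}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Cor}{Cor}

\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof of Exponential Mixing]{A Short Proof of Exponential Mixing
for Skew Products with Discontinuities}
\author{Claude}
\date{Autonomous unpublished manuscript}

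\begin{abstract}
Butterley and Eslami proved that a piecewise $\cC^2$ circle extension of an
expanding, covering map mixes exponentially unless its fibre map is Lipschitz
cohomologous to a piecewise constant function. We give a short and elementary
proof. All the jumps created by the discontinuities are controlled by one
classical estimate, the Lasota--Yorke inequality summed over inverse branches.
The proof needs no growth lemma, no cones, no tower and no spectral theory of
twisted transfer operators.
\end{abstract}

\maketitle

\section{Introduction and Results}

One of the first questions to ask about a chaotic system is how fast its
correlations decay. For piecewise expanding interval maps the answer is
classical~\cite{Ry,Li}. A neutral direction changes the problem, because mixing
along it has to come from cancellation between different inverse branches.
Dolgopyat~\cite{D1,D2} discovered how to exploit this cancellation, and for
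smooth or Markov systems his method is now highly developed (see, for instance,
\cite{BV,Ts,CF}).

Discontinuities have made the method considerably heavier. One can induce to a
Markov map~\cite{Ob,Go,Bu}, at the price of building a tower and working on it.
One can stay with the original map and follow the jumps of the densities inside
a cone of pairs of functions, as Bruin and Terhesiu~\cite{BT} do, for countably
many branches, under an extra hypothesis on the images of the discontinuities.
Or one can estimate oscillatory integrals on small intervals, after a growth
lemma has been used to discard the branches which are badly cut. That is the
route of Butterley and Eslami~\cite{BE}, whose theorem we prove again here.

Identify $\bT^1=\bR/\bZ$ with $[0,1)$ and let $F:\bT^2\to\bT^2$ be given by
\[
F(x,u)=(f(x),\,u+\tau(x)),
\qquad f:[0,1)\to[0,1),\quad \tau:[0,1)\to\bR .
\]
We assume that, up to finitely many points, $[0,1)$ is the union of a finite
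family $\cP$ of disjoint open intervals, on each of which $f$ is strictly
monotone and both $f$ and $\tau$ extend to $\cC^2$ functions on the closure. We
assume that $f$ is \emph{uniformly expanding}, meaning that
$\inf\abs{(f^n)'}>1$ for some $n$, and \emph{covering}, meaning that each
nonempty open interval has an iterate which misses at most finitely many points.
Then $f$ has a unique absolutely continuous invariant probability measure $\nu$,
and $F$ preserves $\mu:=\nu\times\operatorname{Leb}$. Write
$\Cor_{v,w}(n):=\mu(v\cdot w\circ F^n)-\mu(v)\mu(w)$.

\begin{thm}[Butterley--Eslami]\label{thm:main}
Under these assumptions at least one of the following holds.
\begin{enumerate}
\item[(a)] $F$ mixes exponentially: there are $\zeta>0$ and, for each
$\kappa\in(0,1)$, a constant $C_\kappa$ such that
\[
\abs{\Cor_{v,w}(n)}\le C_\kappa\,e^{-\kappa\zeta n}\,
\norm{v}_{\cC^\kappa}\norm{w}_\infty
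\]
for all $n\ge0$, all $\kappa$-H\"older $v$ and all bounded measurable $w$
on $\bT^2$.
\item[(b)] $\tau=\theta\circ f-\theta+\chi$, where $\theta:[0,1)\to\bR$ is
Lipschitz and $\chi$ is piecewise constant and is continuous wherever $f$ and
$\tau$ both are.
\end{enumerate}
\end{thm}

The statement makes explicit two conventions which are implicit in~\cite{BE}.
The map $f(x)=2x \bmod 1$ shows that both are forced. First, the rate in~(a)
depends on the H\"older exponent: for
$v=\sum_{j\ge0}2^{-\kappa j}\cos(2\pi2^jx)$ and $w=\cos2\pi x$ we have
$\Cor_{v,w}(n)=2^{-\kappa n-1}$, whatever $\tau$ is. Second, continuity in~(b)
refers to the interval $[0,1)$. Here, as in~\cite{BE}, $\theta$ is the primitive
of a bounded function, and it need not close up on the circle. Indeed, if
$\tau(x)=x$ then $e^{2\pi i(u-x)}$ is $F$-invariant, so (a) fails, while (b)
gives $1=2\theta'\circ f-\theta'$ and hence $\int_0^1\theta'=1$.

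Several of the ideas below are borrowed. Obtaining contraction at frequency $b$
in a time of order $\ln\abs b$, by way of an $\mathbf{L}^2$ bound, is
Dolgopyat's scheme~\cite{D1}. We expand the square over pairs of branches and
integrate by parts as in~\cite{BV,BE}. The transversality dichotomy, and the
smallness of the weight of nearly parallel branches, go back to
Tsujii~\cite{Ts} and, in this setting, to~\cite{BE}.

The simplification has two sources. The first is to use the Lasota--Yorke
inequality in the form given by Rychlik~\cite{Ry}, which bounds the sum of the
variations of the individual branches. That sum dominates all the boundary terms
in the integration by parts. Each branch can therefore be integrated over its
whole domain, however short, and for an arbitrary density. This removes the
growth lemma of~\cite{BE}, together with the two auxiliary partitions, the two
time scales and the distinction between rough and regular densities. The second
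is a device of Cram\'er~\cite{Cr} for characteristic functions. It carries the
estimate from large frequencies to all the nonzero ones, and replaces the appeal
to quasi-compactness.

Section~\ref{sec:trans} shows that (b) holds unless the slopes of the inverse
branches are uniformly spread out. Section~\ref{sec:prep} states the main
estimate and establishes two bounds which do not involve the frequency.
Section~\ref{sec:main} combines them to prove the main estimate, and
Section~\ref{sec:rate} deduces~(a).

\section{Transversality}\label{sec:trans}

The letter $C$ denotes constants which depend only on $f$ and $\tau$. Let
$\cP_n$ be the family of nonempty sets $\bigcap_{j=0}^{n-1}f^{-j}\omega_j$ with
$\omega_j\in\cP$, and let $\cP_0:=\{(0,1)\}$. These sets are open intervals. On
them put
\[
\tau_n:=\sum_{j=0}^{n-1}\tau\circ f^j,\qquad
J_n:=\frac1{\abs{(f^n)'}},\qquad
s_n:=\frac{\tau_n'}{(f^n)'},
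\]
and let $J_n:=0$ at the finitely many remaining points. Let
$\Lambda:=\sup\abs{f'}$. By uniform expansion $J_n\le C\lambda^{-n}$ for some
$\lambda>1$. The number $s_n$ is the slope of the image of a horizontal vector
under $DF^n$, and the chain rule gives
\begin{equation}\label{eq:cocycle}
s_{n+m}(x)=s_m(z)+\frac{s_n(x)}{(f^m)'(z)},\qquad z=f^n(x).
\end{equation}

We write $\Var_I$ for the pointwise total variation on an interval $I$, and
$\Var:=\Var_{\bR}$. Let $\BV$ be the space of functions $h:\bR\to\bC$ which
vanish outside $(0,1)$ and satisfy $\Var h<\infty$. For $b\in\bR$ the twisted
transfer operator $\cL_b$ and its powers are given by
\[
\cL_b^nh(y)=\sum_{x\in f^{-n}(y)}J_n(x)\,e^{ib\tau_n(x)}\,h(x).
\]
Changing variables shows that $\int\cL_0h=\int h$ and
$\norm{\cL_bh}_1\le\norm h_1$, all integrals being with respect to Lebesgue
measure.

The only dynamical result we quote is the standard one about the base map, which
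is also used in~\cite{BE}. By Liverani~\cite{Li}, applied to an iterate of $f$
if necessary, $\nu$ has a density $\rho\in\BV$ and there is $\gamma_0>0$ such
that
\begin{equation}\label{eq:base}
\inf_{(0,1)}\rho>0,\qquad
\Bigl\lVert\cL_0^nh-\rho\int h\Bigr\rVert_1\le Ce^{-\gamma_0n}\Var h
\quad\text{for all } h\in\BV,\ n\ge0.
\end{equation}

The functions $\cL_0\rho$ and $\rho$ have bounded variation and agree almost
everywhere, so they differ at only countably many points. Remove from $[0,1)$
the grand orbits of these points and of the endpoints of all the intervals
$\omega$ and $f^n\omega$, where $\omega\in\cP_n$ and $n\ge0$. The remaining set
$X$ has countable complement and satisfies $f^{-1}X=X=fX$. Moreover
$\cL_0^n\rho=\rho$ at every point of $X$.

\begin{prop}\label{prop:trans}
If alternative \textup{(b)} of Theorem~\ref{thm:main} fails, then there are
$m\ge1$ and $\delta>0$ with the following property. For every $y\in X$ and
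$t\in\bR$ there is $z_*\in f^{-m}(y)$ such that
\[
\abs{s_{n+m}(x)-t}>\delta
\qquad\text{for all } n\ge0 \text{ and all } x\in f^{-n}(z_*).
\]
\end{prop}

We first record the usual distortion bound. For $\omega\in\cP_n$ let
$g_\omega:f^n\omega\to\omega$ be the inverse branch of $f^n$, and let
$\phi_\omega:=\tau_n\circ g_\omega$. Note that
$\phi_\omega'=s_n\circ g_\omega$.

\begin{lem}\label{lem:dist}
There is $S>0$ such that $\abs{\phi_\omega'}\le S$ and
$\abs{\phi_\omega''}\le S$ for all $n\ge0$ and $\omega\in\cP_n$. In particular
$\abs{s_n}\le S$.
\end{lem}

\begin{proof}
Let $g_k:=f^{n-k}\circ g_\omega$, so that
$\phi_\omega=\sum_{k=1}^n\tau\circ g_k$ and $\abs{g_k'}\le C\lambda^{-k}$.
Differentiating $g_k'=\prod_{j=1}^k(1/f')\circ g_j$ gives
$g_k''=-g_k'\sum_{j=1}^k(f''/f')\circ g_j\cdot g_j'$. Hence also
$\abs{g_k''}\le C\lambda^{-k}$, and it remains to sum over $k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trans}]
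For $y\in X$ let $\ell_n^+(y)$ and $\ell_n^-(y)$ be the largest and the smallest
value of $s_n$ on $f^{-n}(y)$. These functions are continuous on $X$, because no
point of $X$ is an endpoint of an interval $f^n\omega$. By \eqref{eq:cocycle}
and Lemma~\ref{lem:dist} we have, on $X$,
\begin{equation}\label{eq:tail}
\abs{s_{n+m}-s_m\circ f^n}\le S\sup J_m,
\qquad\text{and so}\qquad
\abs{\ell_{n+m}^\pm-\ell_m^\pm}\le S\sup J_m .
\end{equation}
Thus the $\ell_n^\pm$ converge uniformly to bounded continuous functions
$\ell^\pm$ on $X$. Taking $m=1$ in \eqref{eq:cocycle} and letting $n\to\infty$,
we find that for both signs
\begin{equation}\label{eq:nested}
\ell^-(f(z))\le\frac{\tau'(z)+\ell^\pm(z)}{f'(z)}\le\ell^+(f(z)),
\qquad z\in X.
\end{equation}
Let $D:=\ell^+-\ell^-\ge0$.

Suppose that $D\equiv0$. Then \eqref{eq:nested} says that
$\tau'=f'\cdot\ell^+\circ f-\ell^+$ on $X$. The function
$\theta(x):=\int_0^x\ell^+$ is Lipschitz. On each interval of $\cP$ the function
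$\chi:=\tau-\theta\circ f+\theta$ is Lipschitz with derivative zero almost
everywhere, and is therefore constant. By its definition $\chi$ is continuous
wherever $f$ and $\tau$ are. So (b) holds, contrary to our assumption.

Consequently $D$ has a positive lower bound on $W\cap X$ for some nonempty open
interval $W$. By \eqref{eq:nested}, $D\circ f\ge D/\Lambda$. Since $f$ is
covering and $D$ is continuous, it follows that $\inf_XD>6\delta$ for some
$\delta>0$. Choose $m\ge1$ with $S\sup J_m\le\delta$. Then
$\ell_m^+-\ell_m^->4\delta$ by \eqref{eq:tail}. So, given $y$ and $t$, some
$z_*\in f^{-m}(y)$ satisfies $\abs{s_m(z_*)-t}>2\delta$. The first inequality in
\eqref{eq:tail} completes the proof.
\end{proof}

\section{Preparing the Main Estimate}\label{sec:prep}

For the rest of the paper we suppose that (b) fails, and we fix $m$ and $\delta$
as in Proposition~\ref{prop:trans}. Our goal is the following inequality, in
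which no relation between $n$, $b$ and $h$ is required.

\begin{prop}\label{prop:main}
There are $\beta\in(0,\frac12)$ and $\sigma\in(0,1)$ such that, for all
$\abs b\ge1$, $n\ge0$ and $h\in\BV$,
\[
\norm{\cL_b^nh}_1\le\abs b^{-2\beta}\norm h_1+C\sigma^{n/2}\Var h .
\]
\end{prop}

It is proved in Section~\ref{sec:main}. Each estimate containing $\sigma$ stays
true when $\sigma$ is increased, so one value will serve for all of them.

We use three elementary facts about variation. If $h,h_1,h_2\in\BV$ and $\psi$
is bounded and Lipschitz on an interval $I$, then
\begin{gather}
\norm h_1\le\sup\abs h\le\tfrac12\Var h,\qquad
\Var(h_1h_2)\le\Var h_1\cdot\Var h_2,\label{eq:var1}\\
\Var_I(\psi h)\le\sup_I\abs\psi\cdot\Var_Ih+\Lip(\psi)\int_I\abs h .
\label{eq:var2}
\end{gather}
If $h$ vanishes outside $I$ then \eqref{eq:var2} also holds with $\Var$ in place
of $\Var_I$, as one sees by extending $\psi$ by constants.

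Given $h\in\BV$ and $\omega\in\cP_n$, let $a_\omega:=\cL_0^n(\one_\omega h)$.
This \emph{amplitude} equals $(J_nh)\circ g_\omega$ on $f^n\omega$ and vanishes
elsewhere, so $\Var a_\omega$ includes the jumps at the two ends of $f^n\omega$.
We have
\begin{equation}\label{eq:branches}
\cL_b^nh=\sum_{\omega\in\cP_n}a_\omega\,e^{ib\phi_\omega},\qquad
\sum_{\omega\in\cP_n}\norm{a_\omega}_1=\norm h_1 .
\end{equation}
The next lemma is Rychlik's form of the Lasota--Yorke inequality~\cite{Ry}.

\begin{lem}\label{lem:LY}
There is $\sigma\in(0,1)$ such that, for all $n\ge0$ and $h\in\BV$,
\[
V_n(h):=\sum_{\omega\in\cP_n}\Var a_\omega
\le C\bigl(\norm h_1+\sigma^n\Var h\bigr).
\]
\end{lem}

\begin{proof}
Let $\omega\in\cP_k$. A monotone change of variable preserves variation. For any
$x\in\omega$, the jumps of $\one_\omega J_kh$ at the two ends of $\omega$ add up
to at most $\Var_\omega(J_kh)+2\abs{(J_kh)(x)}$. Averaging over $x$ gives
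\[
\Var a_\omega=\Var(\one_\omega J_kh)
\le2\Var_\omega(J_kh)+\frac2{\abs\omega}\int_\omega J_k\abs h .
\]
By \eqref{eq:var2}, for each $k$ there is therefore $C_k$ such that
\begin{equation}\label{eq:onestep}
V_k(h)\le2\sup J_k\cdot\Var h+C_k\norm h_1 .
\end{equation}
Fix $k$ with $\sup J_k\le\frac14$. The amplitudes of $h$ at time $n+k$ are the
amplitudes at time $k$ of the functions $a_\omega$, $\omega\in\cP_n$. Hence
\[
V_{n+k}(h)=\sum_{\omega\in\cP_n}V_k(a_\omega)\le\tfrac12V_n(h)+C_k\norm h_1 .
\]
For $n<k$ we have $V_n(h)\le C\Var h$ by \eqref{eq:onestep}. Iteration gives the
lemma with $\sigma=2^{-1/k}$.
\end{proof}

Applying \eqref{eq:var2} to each term of \eqref{eq:branches}, we obtain for
$\abs b\ge1$
\begin{equation}\label{eq:twistedLY}
\Var(\cL_b^nh)\le V_n(h)+S\abs b\,\norm h_1
\le C\bigl(\abs b\,\norm h_1+\sigma^n\Var h\bigr).
\end{equation}

The second lemma says that the branches whose slopes lie in a short interval
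carry little weight.

\begin{lem}\label{lem:slopes}
There are $\alpha,\sigma\in(0,1)$ such that, for all $n\ge0$, $r>0$ and
$h\in\BV$,
\[
Q_n(r):=\sup_{y\in X,\ t\in\bR}\ \frac1{\rho(y)}
\sum_{\substack{x\in f^{-n}(y)\\ \abs{s_n(x)-t}\le r}}J_n(x)\abs{h(x)}
\le C\bigl(r^\alpha\norm h_1+\sigma^n\Var h\bigr).
\]
\end{lem}

\begin{proof}
Let $r\le\delta$, fix $y$ and $t$, and group the terms of the sum defining
$Q_{n+m}(r)$ according to the point $z=f^n(x)\in f^{-m}(y)$. By
Proposition~\ref{prop:trans} the group of $z_*$ is empty. In every other group,
\eqref{eq:cocycle} confines $s_n(x)$ to an interval of radius $\Lambda^mr$. The
sum is therefore at most
\[
\sum_{z\ne z_*}J_m(z)\rho(z)\,Q_n(\Lambda^mr)
=\bigl(\rho(y)-J_m(z_*)\rho(z_*)\bigr)\,Q_n(\Lambda^mr).
\]
With $\eta:=1-\Lambda^{-m}\inf_X\rho/\sup_X\rho\in(0,1)$, this shows that
\begin{equation}\label{eq:recursion}
Q_{n+m}(r)\le\eta\,Q_n(\Lambda^mr)\qquad\text{whenever } r\le\delta .
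\end{equation}

Choose $\alpha\in(0,1)$ with $\eta\Lambda^{m\alpha}\le1$, and increase the
$\sigma<1$ of Lemma~\ref{lem:LY} so that $\eta\le\sigma^m$. Ignoring the
restriction on the slopes, we always have
\[
Q_n(r)\le C\sum_{\omega\in\cP_n}\sup\abs{a_\omega}\le CV_n(h)
\le C\bigl(\norm h_1+\sigma^n\Var h\bigr).
\]
This proves the lemma when $r>\delta$ and, since $\norm h_1\le\Var h$, also when
$n<m$. The other cases follow from \eqref{eq:recursion} by induction on $n$,
with the same constant, because $\eta(\Lambda^mr)^\alpha\le r^\alpha$ and
$\eta\sigma^n\le\sigma^{n+m}$.
\end{proof}

\section{The Main Estimate}\label{sec:main}

We first prove a version of Proposition~\ref{prop:main} with a constant in front
of the leading term. It gives a contraction when $\abs b$ is large.

\begin{lem}\label{lem:large}
There is $K>0$ such that, for all $\abs b\ge1$, $n\ge0$ and $h\in\BV$,
\[
\norm{\cL_b^nh}_1\le K\abs b^{-\alpha/6}\norm h_1+K\sigma^{n/2}\Var h .
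\]
\end{lem}

\begin{proof}
By the Cauchy--Schwarz inequality and \eqref{eq:branches},
\[
\norm{\cL_b^nh}_1^2\le\int\abs{\cL_b^nh}^2
=\sum_{\omega,\omega'\in\cP_n}\int a_\omega\overline{a_{\omega'}}\,
e^{ib(\phi_\omega-\phi_{\omega'})} .
\]
Let $r:=\abs b^{-1/3}\le1$. Fix a pair $\omega,\omega'$. The function
$A:=a_\omega\overline{a_{\omega'}}$ vanishes outside the interval
$f^n\omega\cap f^n\omega'$. On this interval put
\[
\Phi:=\phi_\omega-\phi_{\omega'},\qquad
\psi:=\frac{\Phi'}{\max\{(\Phi')^2,r^2\}} .
\]
Then $\abs\psi\le r^{-1}$, and $\Lip(\psi)\le2Sr^{-2}$ by Lemma~\ref{lem:dist}.
Also $1-\psi\Phi'$ takes values in $[0,1]$ and vanishes where $\abs{\Phi'}>r$.
Write
\[
Ae^{ib\Phi}=A\,(1-\psi\Phi')\,e^{ib\Phi}+\frac1{ib}\,A\psi\,(e^{ib\Phi})' .
\]
After an integration by parts, the integral of the last term is bounded by
$\abs b^{-1}\Var(A\psi)$, boundary terms included. So \eqref{eq:var1} and
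\eqref{eq:var2} give
\[
\Bigl\lvert\int Ae^{ib\Phi}\Bigr\rvert
\le\int_{\{\abs{\Phi'}\le r\}}\abs{a_\omega}\,\abs{a_{\omega'}}
+\frac C{\abs b\,r^2}\,\Var a_\omega\cdot\Var a_{\omega'} .
\]

Now sum over all pairs. For fixed $\omega$ and $y\in X\cap f^n\omega$, the sum
of $\abs{a_{\omega'}(y)}$ over the $\omega'$ with
$\abs{\phi_{\omega'}'(y)-\phi_\omega'(y)}\le r$ is at most $\rho(y)Q_n(r)$, as
we may take $t=\phi_\omega'(y)$. Hence
\[
\begin{aligned}
\norm{\cL_b^nh}_1^2
&\le C\,Q_n(r)\,\norm h_1+C\abs b^{-1/3}\,V_n(h)^2\\
&\le C\abs b^{-\alpha/3}\norm h_1^2+C\sigma^n(\Var h)^2,
\end{aligned}
\]
by Lemmas~\ref{lem:LY} and~\ref{lem:slopes} and the bound $\norm h_1\le\Var h$.
Take square roots.
\end{proof}

To remove the constant we compare the frequencies $b$ and $kb$. If the terms of
$\cL_b^nh$ nearly point in one direction, then they still do so after their
arguments are multiplied by $k$, and Lemma~\ref{lem:large} rules this out.

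\begin{proof}[Proof of Proposition~\ref{prop:main}]
Fix an integer $k\ge1$ with $Kk^{-\alpha/6}\le\frac12$. For a complex number
$z=\abs ze^{i\vartheta}$ write $\tilde z:=\abs ze^{ik\vartheta}$. The inequality
\[
1-\cos k\vartheta\le k^2(1-\cos\vartheta)
\]
has two consequences. By the law of cosines the map $z\mapsto\tilde z$ is
$k$-Lipschitz, so $\Var\tilde h\le k\Var h$. Also, for any finite family
$z_j=\abs{z_j}e^{i\vartheta_j}$,
\begin{equation}\label{eq:cramer}
k^2\Bigl(\sum\abs{z_j}-\Bigl\lvert\sum z_j\Bigr\rvert\Bigr)
\ge\sum\abs{z_j}-\Bigl\lvert\sum\tilde z_j\Bigr\rvert .
\end{equation}
Indeed, a common rotation changes neither side, so we may assume that
$\sum z_j\ge0$. The left side is then $k^2\sum\abs{z_j}(1-\cos\vartheta_j)$, and
the right side is at most $\sum\abs{z_j}(1-\cos k\vartheta_j)$.

Apply \eqref{eq:cramer} to the terms $J_n(x)e^{ib\tau_n(x)}h(x)$ of
$\cL_b^nh(y)$. Their images under $z\mapsto\tilde z$ are the terms of
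$\cL_{kb}^n\tilde h(y)$. Integrating over $y$ and using Lemma~\ref{lem:large} at
the frequency $kb$, we get
\[
k^2\bigl(\norm h_1-\norm{\cL_b^nh}_1\bigr)
\ge\norm h_1-\norm{\cL_{kb}^n\tilde h}_1
\ge\tfrac12\norm h_1-Kk\,\sigma^{n/2}\Var h .
\]
Therefore, for every $\abs b\ge1$,
\begin{equation}\label{eq:small}
\norm{\cL_b^nh}_1\le\Bigl(1-\frac1{2k^2}\Bigr)\norm h_1+K\sigma^{n/2}\Var h .
\end{equation}
Choose $\beta\in(0,\alpha/24]$ with $1-\frac1{2k^2}\le k^{-4\beta}$. For
$\abs b\le k^2$ the proposition follows from \eqref{eq:small}. For
$\abs b\ge k^2$ it follows from Lemma~\ref{lem:large}, since then
$K\abs b^{-\alpha/12}\le1$.
\end{proof}

\section{Rate of Mixing}\label{sec:rate}

It remains to iterate the main estimate and to sum over frequencies. For
$\abs b\ge2$ and $\epsilon\in(0,1]$ let
$\norm h_{(b)}:=\norm h_1+\epsilon b^{-2}\Var h$. By
Proposition~\ref{prop:main} and \eqref{eq:twistedLY} there is $M$, depending
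only on $f$ and $\tau$, such that
\[
\norm{\cL_b^nh}_{(b)}
\le(1+M\epsilon)\abs b^{-2\beta}\norm h_1+M\sigma^{n/2}\Var h .
\]
Fix $\epsilon$ so that $1+M\epsilon\le2^\beta$, and let $n(b)$ be the least
$n\ge1$ with $M\sigma^{n/2}\le\epsilon\abs b^{-3}$. Then $n(b)\le B\ln\abs b$
for some $B$ independent of $b$, and
\[
\norm{\cL_b^{n(b)}h}_{(b)}\le\abs b^{-\beta}\norm h_{(b)} .
\]
Recall that $\cL_b$ does not increase $\norm{\cdot}_1$, and note that
$\norm h_{(b)}\le\Var h$. So for all $n\ge0$ and $\abs b\ge2$,
\begin{equation}\label{eq:decay}
\norm{\cL_b^nh}_1\le\abs b^{-\beta\lfloor n/n(b)\rfloor}\norm h_{(b)}
\le\abs b\,e^{-\beta n/B}\Var h .
\end{equation}

For $p,q\in\bZ$ let $e_{p,q}(x,u):=e^{2\pi i(px-qu)}$ and
$h_p(x):=\rho(x)e^{2\pi ipx}$, so that $\Var h_p\le C(1+\abs p)$. If $w$ is
bounded and measurable, a change of variables gives
\[
\mu(e_{p,q}\cdot w\circ F^n)
=\int_{\bT^2}\cL_{2\pi q}^nh_p(y)\,e^{-2\pi iqu}\,w(y,u)\,dy\,du .
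\]
When $q\ne0$ we have $\mu(e_{p,q})=0$ and we apply \eqref{eq:decay}. When $q=0$
we apply \eqref{eq:base}. With $\gamma:=\min\{\gamma_0,\beta/B\}$, both cases
give
\[
\abs{\Cor_{e_{p,q},w}(n)}\le C(1+\abs p)(1+\abs q)\,e^{-\gamma n}\norm w_\infty .
\]

Finally let $v$ be $\kappa$-H\"older, $0<\kappa<1$, and let $v_N$ be its
convolution with the Fej\'er kernel of order $N$ in each variable. Then
$\norm{v-v_N}_\infty\le C_\kappa N^{-\kappa}\norm v_{\cC^\kappa}$. Moreover
$v_N$ is a linear combination of the $e_{p,q}$ with $\abs p,\abs q\le N$, whose
coefficients are bounded by $\norm v_\infty$. Hence, with a larger $C_\kappa$,
\[
\abs{\Cor_{v,w}(n)}
\le C_\kappa\bigl(N^{-\kappa}+N^4e^{-\gamma n}\bigr)
\norm v_{\cC^\kappa}\norm w_\infty .
\]
The choice $N=\lceil e^{\gamma n/5}\rceil$ gives (a) with $\zeta=\gamma/5$, and
Theorem~\ref{thm:main} is proved. \qed

\end{document}
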